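\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\sq}[1]{\langle #1\rangle}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\red}{\mathrm{red}}
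\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[{$[Q,R]=0$ for symplectic Lie algebroids}]{Quantization commutes with reduction for symplectic Lie algebroids with singular moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that quantization commutes with reduction for Hamiltonian actions of compact connected Lie groups on any Hausdorff Lie groupoid over a closed manifold whose Lie algebroid is symplectic. The identity holds in the $K$-theory of the groupoid $C^*$-algebra. The moment map is only defined on a dense open set, and nothing is assumed about its singularities: the reduced space is formed after completing it by convex hulls. This extends the known theorems for $b$-symplectic, log symplectic and $b^k$-symplectic manifolds. For even $k$, where the usual statement is false, it supplies the missing term.
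\end{abstract}

\maketitle

\section{Introduction}

A \emph{$b$-symplectic form} on a manifold $M$ is a nondegenerate closed $2$-form on the Lie algebroid of vector fields tangent to a hypersurface $Z$. Allowing an arbitrary Lie algebroid $A\to M$ gives the \emph{symplectic Lie algebroids} of Nest and Tsygan \cite{NT}. They include symplectic forms with poles of any order along a normal crossing divisor, scattering and elliptic symplectic forms, and symplectic foliations.

For compact symplectic manifolds, the principle $[Q,R]=0$ of Guillemin and Sternberg \cite{GS} was proved by Meinrenken \cite{Mei}, and at singular values by Meinrenken and Sjamaar \cite{MS}. Guillemin, Miranda and Weitsman \cite{GMW,GMW2} used it to define a formal quantization of $b$- and $b^k$-symplectic manifolds. Braverman, Loizides and Song \cite{BLS} quantized oriented $b$-symplectic manifolds by the index of a Spin$^c$ Dirac operator $\widetilde D$, and proved $[Q,R]=0$ when the modular weights are non-zero. Lin, Loizides, Sjamaar and Song \cite{LLSS} extended this to normal crossing divisors with global defining functions and proper moment maps. Recently Haj Saeedi Sadegh \cite{HSS} used a groupoid index to quantize $b^k$-symplectic manifolds. He proved $[Q,R]=0$ when the group acts freely on the zero level, the modular weights generate strongly convex cones, and the modular degrees are odd. He also showed that it can fail for even degrees.

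In this paper we prove a version of $[Q,R]=0$ that assumes no local model for $A$ or for the moment map. Let $\cG\rightrightarrows M$ be a Lie groupoid with symplectic algebroid $(A,\omega)$, and let a compact connected group $G$ act in a Hamiltonian fashion. As in the $b$-symplectic case, the moment map $\mu$ is defined only on a dense open set $M^\circ$. The Dolbeault--Dirac operators of the source fibres, twisted by a prequantum line bundle, have an index
\[
Q_G(M)\in R(G)\otimes K_0(C^*(\cG)).
\]

The main point is to find the right reduced space. We give $\mu$ a set of values at every $m\in M$, namely
\begin{equation}\label{E:Xm}
X_m=\bigcap_{W\ni m}\overline{\conv\,\mu(W\cap M^\circ)}.
\end{equation}
Here $W$ runs over the neighbourhoods of $m$, and closures are taken in the radial compactification of $\g^*$. This is modelled on the convex regularization of discontinuous differential equations \cite{Fil}. We form $M_\red$ from the zero level of the completed map, which is always compact. The Dirac operator of $M_\red$ defines a class $Q(M_\red)\in K_0(C^*(\cG))$. When $0$ is a singular value we use the shift desingularization of \cite{MS}.

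\begin{theorem}\label{T:main}
Let $\cG$ be a Hausdorff, source-connected Lie groupoid over a closed manifold $M$, with a symplectic form on its Lie algebroid. For every prequantized Hamiltonian action of a compact connected Lie group $G$,
\[
Q_G(M)^G=Q(M_\red)\quad\text{in }K_0(C^*(\cG)).
\]
\end{theorem}

There is no hypothesis of orientability, properness, convexity, parity or regularity. We do need the groupoid, and we say nothing about algebroids that have no Hausdorff integration.

Under the hypotheses of \cite{BLS,LLSS,HSS} the completion adds no zeros, so $M_\red$ is the usual reduced space. In general it does add zeros. For example, on a $b^k$-symplectic manifold with $k$ even, $Z$ smooth and non-zero modular weights, Theorem~\ref{T:main} gives
\begin{equation}\label{E:even}
\ind_G(\widetilde D)^G=Q\big((M\setminus Z)_\red\big)-Q\big((Z\times\bR)_\red\big)\in\bZ .
\end{equation}
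The theorem also gives a $\bZ/2$-valued statement for non-orientable $b$-symplectic manifolds with two-sided $Z$, and a statement in the $K$-theory of the leaf space for symplectic foliations. The case of a fibration was studied by Zhang \cite{Zh}. Reduction \emph{by} a groupoid, as in \cite{Lan,Bos}, is a different problem.

The proof uses the deformation of Tian and Zhang \cite{TZ}, organized through localized indices as in \cite{Par,Bra} and carried out on Hilbert modules. Section~\ref{S:geom} constructs the completion and a normal form near its zero level. Section~\ref{S:dirac} defines the indices, and Section~\ref{S:qr} proves Theorem~\ref{T:main}. Section~\ref{S:bk} treats $b^k$-symplectic manifolds. The Appendix shows that the completion does not change the $K$-theory.

\section{Symplectic Lie algebroids}\label{S:geom}

Throughout, $\cG\rightrightarrows M$ is as in Theorem~\ref{T:main}, with source $s$, target $t$, units $1_m$ and source fibres $\cG_m$. Sections of its algebroid $A$ are right-invariant vector fields along the source fibres, and $\omega$ is a right-invariant family of symplectic forms on these fibres. We identify $\g^*$ with $\g$ by an invariant inner product. Groupoid $C^*$-algebras are the full ones.

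\subsection{Hamiltonian actions and prequantization}

Suppose that $G$ acts smoothly on $\cG$, preserving each $(\cG_m,\omega)$ and commuting with right translations. The action descends to $A$, and to $M$ by $gm=t(g1_m)$. For $\xi\in\g$ the vector field $\frac{d}{da}\big|_{0}\exp(-a\xi)\gamma$ is a section $\xi_A$ of $A$. Let $\g_m=\{\xi:\xi_A(m)=0\}$.

\begin{definition}
The action is \emph{Hamiltonian} if we are given a dense open union of $\cG$-orbits $M^\circ\subset M$ and a smooth equivariant map $\mu\colon M^\circ\to\g$ with $d_A\pair{\mu}{\xi}=-\iota(\xi_A)\omega$.
\end{definition}

\begin{definition}
Let $L\to M$ be an equivariant Hermitian line bundle, and let $\xi\in\g_m$ act on $L_m$ by $2\pi i\lambda_m(\xi)$. We call $L$ a \emph{prequantum line bundle} if $\lambda_m(\xi)=\pair{\mu(m)}{\xi}$ for all $m\in M^\circ$ and $\xi\in\g_m$.
\end{definition}

This condition follows from Kostant's formula $\mathcal L_\xi=\nabla_{\xi_A}+2\pi i\pair\mu\xi$ over $M^\circ$. It is all that we use of the usual definition.

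\begin{remark}
If $\cG$ has trivial isotropy over a dense set, then every $G$-action on $M$ generated by sections of $A$ lifts to $\cG$. Indeed, the sections integrate to an action of the universal cover of $G$. The group $\pi_1(G)$ acts trivially on a dense set, hence everywhere.
\end{remark}

\begin{lemma}\label{L:cocycle}
\textup{(a)} The function $\mu\circ t-\mu\circ s$ extends to a smooth homomorphism $\delta\colon\cG\to(\g,+)$, with $d\pair\delta\xi=-\iota(\xi_A)\omega$ on every source fibre.

\textup{(b)} For all $m\in M$ and $\xi\in\g_m$, we have $\pair{\mu(m')}\xi\to\lambda_m(\xi)$ as $m'\in M^\circ$ tends to $m$.
\end{lemma}

\begin{proof}
(a) Locally in $\gamma$, choose a path from $1_{s(\gamma)}$ to $\gamma$ in the source fibre that depends smoothly on $\gamma$. The integral of $-\iota(\xi_A)\omega$ along it is smooth in $\gamma$. It equals $\pair{\mu\circ t-\mu\circ s}\xi$ on the dense set $s^{-1}(M^\circ)$. All the claims follow by continuity.

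(b) The torus generated by $\xi$ fixes $1_m$, and $s$ is an invariant submersion. So $s$ has a local section $\gamma$ through $1_m$ that consists of fixed points. The weight of $\xi$ on $L_{t\gamma(m')}$ is locally constant. Hence $\pair{\mu(m')}\xi=\lambda_m(\xi)-\pair{\delta(\gamma(m'))}\xi$ for $m'\in M^\circ$ near $m$, and $\delta(1_m)=0$.
\end{proof}

\subsection{The completed moment map}

We realize the radial compactification of $\g$ as the hemisphere
\[
\bar\g=\{(\nu,\tau)\in\g\times[0,1]:|\nu|^2+\tau^2=1\},
\]
where a point with $\tau>0$ represents $\nu/\tau\in\g$. The translation action of $\g$ extends smoothly to $\bar\g$. With $X_m$ as in \eqref{E:Xm}, put
\[
X=\{(m,\zeta)\in M\times\bar\g:\zeta\in X_m\}.
\]
This is a compact space, and the projection $\pi\colon X\to M$ is a homeomorphism over $M^\circ$. Moving the neighbourhoods $W$ by a local bisection through $\gamma$, and using the continuity of $\delta$, we get $X_{t(\gamma)}=X_{s(\gamma)}+\delta(\gamma)$. So $\cG$ acts on $X$. Let
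\[
\cH=\cG\ltimes X .
\]
Its source fibre $\cH_x$ is $\cG_{\pi(x)}$, so $G$ acts on $\cH$ and on $X$. We pull back $A,\omega,L,\g_m,\lambda_m$ to $X$, and regard $\nu,\tau$ as functions on $X$. On $X_\fin=\{\tau>0\}$ we write $\mu=\nu/\tau$. This extends the original moment map.

\begin{lemma}\label{L:X}
On $X$, the map $\nu$ is $G$-equivariant, $\tau$ is $G$-invariant, and
\begin{equation}\label{E:kostant}
\pair{\nu(x)}\xi=\tau(x)\lambda_x(\xi),\qquad \xi\in\g_x .
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell$ be a linear map on $\g$ such that $\ell\circ\mu$ has a limit $l$ at $m$. For $\epsilon>0$, the inequality $|\ell(\nu)-\tau l|\le\epsilon\tau$ defines a closed subset of $\bar\g$ with convex finite part. This subset contains $\mu(W\cap M^\circ)$ for small $W$. Hence $\ell(\nu)=\tau l$ on $X_m$.

Taking $\ell=\pair\cdot\xi$ and using Lemma~\ref{L:cocycle}(b) gives \eqref{E:kostant}. Taking $\ell=\Ad_g-1$ and $l=\delta(g1_m)$ gives $\nu+\tau\delta(g1_m)=\Ad_g\nu$. This says that $g$ sends $(\nu,\tau)$ to $(\Ad_g\nu,\tau)$.
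\end{proof}

Thus for $x\in X_\fin$ the fibre $\cH_x$ is an ordinary Hamiltonian $G$-manifold, with moment map $\mu\circ t$. The next result is the reason for taking convex hulls. It is proved in the Appendix.

\begin{proposition}\label{P:VB}
Pullback of functions induces an isomorphism $\pi^*\colon K_*(C^*(\cG))\to K_*(C^*(\cH))$.
\end{proposition}

\subsection{Normal forms near the zero level}\label{SS:normal}

Let $X_0=\{\nu=0\}\subset X$. For $x\in X_0$, let $K$ be the stabilizer of $1_x\in\cH_x$ and let $V$ be the symplectic slice there. By the Marle--Guillemin--Sternberg normal form \cite[Theorem~6.3]{Sj}, a neighbourhood of $G1_x$ in $\cH_x$ is isomorphic to a neighbourhood of $G/K$ in the Hamiltonian $G$-manifold
\[
Y=Y_x=G\times_K(\kk^\perp\times V),\qquad \mu_Y[g,\zeta,v]=\Ad_g(\zeta+\mu_V(v)),
\]
where $\mu_V$ is quadratic. Prequantization forces the same model to describe all nearby fibres.

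\begin{lemma}\label{L:rigid}
There are a neighbourhood $W$ of $x$ in $X_\fin$ and an invariant neighbourhood $Y'$ of $G/K$ such that the normal form extends to a continuous family of open embeddings of Hamiltonian $G$-manifolds $Y'\to\cH_w$, $w\in W$.
\end{lemma}

\begin{proof}
Take $Y'$ to be a small disc bundle. Parallel transport for an invariant connection on the submersion $s$ extends the normal form to a family of equivariant embeddings. Let $(\omega_w,\mu_w)$ be the pulled back structures on $Y'$.

The weight of $\kk$ on $L$ at the base point $o\in G/K$ is locally constant in $w$, so it is zero. By \eqref{E:kostant}, $\mu_w(o)\perp\kk$. Hence there is an invariant $1$-form $\theta_w$ on $G/K$ with $\theta_w(\xi_{G/K})=\pair{\mu_w}\xi$. Cartan's formula gives $d\theta_w=\omega_w|_{G/K}$.

Pull $\theta_w$ back to $Y'$ and add the radial homotopy operator applied to $\omega_w-\omega_x$. The result is an invariant $1$-form $\alpha_w$ with $\alpha_x=0$ and
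\[
d\alpha_w=\omega_w-\omega_x,\qquad \alpha_w(\xi_Y)=\pair{\mu_w-\mu_x}\xi .
\]
The second identity holds because both sides have the same differential and agree on $G/K$. Now define $v_a$ by $\iota(v_a)(\omega_x+a\,d\alpha_w)=-\alpha_w$. For $w$ near $x$ its flow exists up to time $1$ on a smaller $Y'$. By the two identities, it pulls $(\omega_w,\mu_w)$ back to $(\omega_x,\mu_x)$. Each step is continuous in $w$ for the $C^\infty$ topology.
\end{proof}

Let $q\colon\g\to\mathfrak t_+$ be the quotient map to a closed Weyl chamber, and let $\Delta_x=q\mu_Y(Y)$. For $\sigma\in\mathfrak t_+$, let $\cO_\sigma$ be its orbit, with the K\"ahler form whose moment map is $\eta\mapsto-\eta$. A value of a moment map is \emph{clean} if its preimage is a submanifold whose tangent spaces are the kernels of the differential.

\begin{lemma}\label{L:model}
\begin{enumerate}
\item[(a)] $\Delta_x$ is a convex cone, and $q\mu_Y\colon Y\to\Delta_x$ is open.
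\item[(b)] If $\beta\in\g$ fixes $y\in Y$, then $\pair{\mu_Y(y)}\beta=0$.
\item[(c)] If $\sigma\in\Delta_x$, every local minimum of $|\mu_Y(y)-\eta|$ on $Y\times\cO_\sigma$ is a zero.
\item[(d)] For almost every $\sigma\in\Delta_x$, zero is a clean value for $Y\times\cO_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the local convexity theorem \cite[Theorem~6.5]{Sj}, \cite[Theorems~2.2 and~5.1]{Kn}. It says that every point $y$ of a Hamiltonian manifold has an invariant neighbourhood on which $q\circ\mu$ is an open map to a convex cone with vertex $q\mu(y)$.

The dilations $[g,\zeta,v]\mapsto[g,a^2\zeta,av]$ multiply $\mu_Y$ by $a^2$ and contract $Y$ onto one orbit. So local convexity gives (a). In (b), $\beta$ fixes the whole dilation path of $y$. Hence $\pair{\mu_Y}\beta$ is constant along this path, and so it is zero.

For (c), apply the proof of (a) to the Hamiltonian $G\times G$-manifold $Y\times T^*G$, which also dilates onto one orbit. It shows that
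\[
Y\times\g\to\mathfrak t_+\times\mathfrak t_+,\qquad (y,\eta)\mapsto\big(q(\mu_Y(y)-\eta),\,q(\eta)\big)
\]
is an open map onto a convex cone. Restrict it to the preimage of $\mathfrak t_+\times\{\sigma\}$. We find that $q(\mu_Y-\eta)$ is an open map from $Y\times\cO_\sigma$ onto a convex set. This set contains $0$ because $\sigma\in\Delta_x$, so the norm has no other local minimum on it.

For (d), we use the principal cross-section theorem \cite[Theorem~3.1]{LMTW}. There is an open face $\mathfrak s$ of $\mathfrak t_+$ such that $\Delta_x\cap\mathfrak s$ is dense in $\Delta_x$, and $\mu_Y^{-1}(\mathfrak s)$ is a connected symplectic submanifold. The face $\mathfrak s$ contains the relative interior of $\Delta_x$. By Sard's theorem, almost every $\sigma$ in this interior is a regular value of $\mu_Y^{-1}(\mathfrak s)\to\operatorname{span}\Delta_x$. Then $\mu_Y$ has constant rank near $\mu_Y^{-1}(\cO_\sigma)$, and (d) follows.
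\end{proof}

By Lemmas~\ref{L:rigid} and~\ref{L:model}(a), the cone $\Delta_x$ is locally constant on $X_0$. Partition $X_0$ into finitely many open and closed pieces, on each of which the cone is constant, say $\Delta_j$. Choose invariant open neighbourhoods $U_j$ of the pieces, with disjoint compact closures in $X_\fin$. Take them so small that $\overline{U_j}$ is covered by finitely many of the models in Lemma~\ref{L:rigid}, centred on the $j$th piece.

\begin{definition}\label{D:shift}
A \emph{shift} is a choice of small $\sigma_j\in\Delta_j$ such that zero is a clean value for $Y\times\cO_{\sigma_j}$, for each of these models $Y$. The \emph{shifted levels} are the compact sets
\[
P_j=\{(x,\eta)\in U_j\times\cO_{\sigma_j}:\mu(x)=\eta\}.
\]
\end{definition}

Arbitrarily small shifts exist by Lemma~\ref{L:model}(d). If $\g_x=0$ for all $x\in X_0$, we may take $\sigma_j=0$, and then $\bigsqcup P_j=X_0$.

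\section{Dirac operators on symplectic Lie algebroids}\label{S:dirac}

\subsection{Families and Hilbert modules}

A \emph{family} is a continuous family of manifolds $N\to X$, as in \cite{Pat}, with a free and proper right $\cH$-action, a compact quotient $B=N/\cH$, and a commuting fibrewise $G$-action. We name a family by its quotient $B$. Objects on $B$ are $\cH$-invariant objects on the fibres of $N$. In particular $TB$ is the fibrewise tangent bundle, and \emph{smooth} means that all fibrewise derivatives are continuous.

The families we need are $X$ (with $N=\cH$ and $TX=A$), its products with orbits $\cO$, and the levels $P_j$. The same definitions apply to $M$ over $\cG$. For homotopies we use $B\times[0,1]$ over $\cH\times[0,1]$. Metrics, bundles, connections and cutoff functions are $G$-invariant.

Let $U\subset B$ be open and $G$-invariant, with a metric and a Hermitian bundle. Consider the smooth sections with compact support in the preimage of $U$ in $N$. The inner product
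\[
\pair uv(h)=\int_{N_{t(h)}}\big(u(n),v(nh)\big)\,dn,\qquad h\in\cH,
\]
completes them to a Hilbert $C^*(\cH)$-module $\cE(U)$ \cite{MRW}. We write $\sq u=\pair uu$. Bounded bundle endomorphisms act on $\cE(U)$, and positive ones act positively. Integration by parts is valid for this inner product.

Let $\cD$ be a formally self-adjoint first-order operator with bounded coefficients. Assume that outside a compact subset of $U$ it has order zero, or differentiates only along a factor $\cO$. We use two standard consequences of finite propagation speed (cf.\ \cite{Roe}).

\begin{enumerate}
\item[(F1)] The closure of $\cD$ is self-adjoint and regular.
\item[(F2)] If $\cD$ is elliptic near the support of $\chi\in C_c^\infty(U)$, then $\chi\varphi(\cD)$ is compact for all $\varphi\in C_0(\bR)$.
\end{enumerate}

For (F1), the fibrewise wave operators preserve the inner product and the smooth compactly supported sections. So they form a unitary group whose generator has these sections as a core. For (F2), the $\varphi$ in question form a closed ideal. If $\hat\varphi$ is smooth and supported near $0$, then $\chi\varphi(\cD)$ has a continuous kernel with compact support modulo $\cH$, so it is compact. These $\varphi$ have no common zero.

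From now on $\cD$ is odd and $G$-invariant. \emph{Operator identities and inequalities are meant on $G$-invariant sections}, unless we say otherwise. Suppose that
\begin{equation}\label{E:fred}
\cD^2\ge1-C\chi^2
\end{equation}
with $\chi$ as in (F2). For real $\varphi$ supported in $(-\frac12,\frac12)$ we get $\frac34\varphi(\cD)^2\le C\varphi(\cD)\chi^2\varphi(\cD)$, so $\varphi(\cD)$ is compact on $\cE(U)^G$. Thus $\cD$ is Fredholm on $\cE(U)^G$ and has an index in $K_0(C^*(\cH))$. Applying this over $\cH\times[0,1]$ shows that the index is constant along homotopies satisfying \eqref{E:fred}.

\subsection{The definitions of $Q_G(M)$ and $Q(M_\red)$}\label{SS:Q}

Choose an invariant compatible complex structure $J$ on $A$, with metric $\omega(\cdot,J\cdot)$. Let $S=\wedge_\bC A\otimes L$, graded by parity. The Clifford action is $c(v)=\mathsf e(v)-\mathsf e(v)^*$, where $\mathsf e(v)=v\wedge$. A Clifford connection $\nabla$ gives the Dolbeault--Dirac operator $D=\sum c(e_l)\nabla_{e_l}$. By (F2) it has compact resolvent on $\cE(M)$.

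\begin{definition}
The \emph{geometric quantization} of $M$ is
\[
Q_G(M)=[\cE(M),D]\in K_0^G(C^*(\cG))=R(G)\otimes K_0(C^*(\cG)).
\]
Its invariant part $Q_G(M)^G$ is the index of $D$ on $\cE(M)^G$.
\end{definition}

We use the same notation $S,D$ on $X$ and on $X\times\cO$, always with $L$ pulled back from $M$. Since $\cE(M)\otimes_{\pi^*}C^*(\cH)=\cE(X)$, the class $\pi^*Q_G(M)^G$ is the index of $D$ on $\cE(X)^G$.

Let $P=P_j\subset B=X\times\cO_{\sigma_j}$. The orbit directions form an isotropic subbundle $\cV\subset TB|_P$. There are orthogonal splittings
\[
TB|_P=E\oplus\cV\oplus J\cV,\qquad TP=E\oplus\cV,
\]
with $E$ complex. Hence $S|_P=S_P\,\hat\otimes\wedge\cV_\bC$, where $S_P=\wedge_\bC E\otimes L$. Let $D_P$ be the symmetric part of $\sum c(e_l)\nabla_{e_l}$ on $S_P$, the sum being over an orthonormal frame of $E$.

The quotient $P/G$ is a family of symplectic orbifolds. The bundle $L$ descends to it by \eqref{E:kostant} and Lemma~\ref{L:model}(b). On invariant sections $D_P$ is its Dolbeault--Dirac operator, up to a term of order zero. After tensoring with $\wedge\cV_\bC$, the operator $D_P$ differs from an elliptic operator by derivatives along $\cV$, and these are bounded on invariant sections. So $D_P$ has compact resolvent on $\cE(P)^G$. We denote its index by $Q(P/G)$.

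\begin{definition}\label{D:Qred}
$Q(M_\red)=(\pi^*)^{-1}\sum_jQ(P_j/G)\in K_0(C^*(\cG))$.
\end{definition}

We prove Theorem~\ref{T:main} for every sufficiently small shift. It follows that this class is independent of the choices.

\begin{remark}\label{R:usual}
Suppose that $0\notin X_m$ for all $m\notin M^\circ$. Then $X_0=\mu^{-1}(0)\subset M^\circ$. The $P_j$ can be taken to be families over $\cG$, and $Q(M_\red)$ is the index of the ordinary reduced space. This happens if $M^\circ=M$. It also happens if at each pole some component $\pair\mu\xi$ tends to $+\infty$, as it does under the hypotheses of \cite{BLS,LLSS,HSS}.
\end{remark}

\subsection{Localized indices}

Let $B$ be $X$ or $X\times\cO$. Let $U\subset B$ be open and invariant, and let $\phi$ be a smooth equivariant map to $\g$ defined near $\overline U$. Its \emph{Kirwan vector field} is $\kappa(b)=\phi(b)_B(b)\in T_bB$. Assume that $\kappa\ne0$ on $\partial U$.

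Put $\Phi=-ic(\kappa)$, so that $\Phi^2=|\kappa|^2$. Let $\mathsf m(\xi)=\mathcal L_\xi-\nabla_{\xi_B}\in\operatorname{End}(S)$. On invariant sections $\nabla_\kappa=-\mathsf m(\phi)$. Hence, as observed in \cite{TZ}, the anticommutator
\begin{equation}\label{E:Theta}
\{D,\Phi\}=\Theta:=-i\sum c(e_l)c(\nabla_{e_l}\kappa)-2i\,\mathsf m(\phi)
\end{equation}
has order zero. Choose $\rho\in C_c^\infty(U,[0,1])$ equal to $1$ near the zeros of $\kappa$, and put $\cD_T=\rho D\rho+T\Phi$. Then
\begin{equation}\label{E:square}
\cD_T^2=(\rho D\rho)^2+T\rho^2\Theta+T^2|\kappa|^2 .
\end{equation}
So \eqref{E:fred} holds for large $T$, and we define $\ind(U,\phi)$ to be the index of $\cD_T$ on $\cE(U)^G$.

By homotopy invariance, this class does not depend on $\rho$ or $T$. It is unchanged by deformations of the Hermitian structure on $TB$, which need not stay compatible with $\omega$. It is unchanged by deformations of $\phi$ that keep $\kappa\neq0$ on $\partial U$. It is also unchanged if $U$ is replaced by a smaller neighbourhood $U'$ of the zeros of $\kappa$: take $\rho$ supported in $U'$, and use the open set $(U'\times[0,1])\cup(U\times(0,1])$ as a homotopy. Finally, it is additive over disjoint unions, and
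\begin{equation}\label{E:global}
\ind(X,\phi)=\pi^*Q_G(M)^G .
\end{equation}

Below, $C$ denotes positive constants independent of $T$. Let $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ near the zeros of $\kappa$ and $\rho=1$ near the support of $\chi_1$. Since $\sum\chi_l\,d\chi_l=0$, we have $\sum\sq{\cD_T\chi_lu}=\sq{\cD_Tu}+\sum\sq{c(d\chi_l)u}$. Applying \eqref{E:square} to $\chi_2u$ gives, for large $T$,
\begin{equation}\label{E:IMS}
\sq{\cD_Tu}\ge\sq{(D+T\Phi)\chi_1u}+T\sq{\chi_2u}-C\sq u .
\end{equation}

\begin{lemma}\label{L:product}
For $U\subset X$ and any orbit $\cO$, we have $\ind(U\times\cO,\phi)=\ind(U,\phi)$, where $\phi$ is pulled back on the left.
\end{lemma}

\begin{proof}
Let $D,\kappa,\Phi,\rho$ refer to $U$. On the product, the potential is $\Phi'=\Phi+\Phi_\cO$ with $\Phi_\cO=-ic(\phi_\cO)$. Consider
\[
\cD=\rho D\rho+hD_\cO+T\Phi+aT\Phi_\cO .
\]
For $h=\rho^2$ and $a=1$ this operator defines the left side. First let $a$ decrease to $0$, and then let $h$ increase linearly to $1$. By \eqref{E:Theta} on the product,
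\[
\cD^2+\Phi'^2\ge\{\cD,\Phi'\}\ge2T|\kappa|^2+\{(h-\rho^2)D_\cO,\Phi'\}-C .
\]
In the first stage the last anticommutator is zero. In the second it is at least $-h^2D_\cO^2-C$. There, since $\rho^2\le h$, we also have
\[
\cD^2=\cD_T^2+h^2D_\cO^2+\rho^2c(dh)D_\cO\ge\tfrac12h^2D_\cO^2-C .
\]
So $3\cD^2\ge2T|\kappa|^2-C$ in both stages, and \eqref{E:fred} holds throughout for large $T$.

We end with the sum of the anticommuting operators $\cD_T$ and $D_\cO$. Since $\cO$ is a flag manifold, $\ker D_\cO$ consists of the constants. On $(\cE(U)\otimes\ker D_\cO)^G=\cE(U)^G$ the sum equals $\cD_T$, and on the orthogonal complement it is invertible.
\end{proof}

\section{Quantization commutes with reduction}\label{S:qr}

In this section $\phi$ is the moment map $\mu$ on $X_\fin$, or the moment map $\mu-\eta$ on $X_\fin\times\cO$. Then $\kappa=J\operatorname{grad}\frac12|\phi|^2$. Hessians and local minima are taken along the fibres.

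\subsection{A vanishing theorem}

The following is a Hilbert module version of the estimate of Tian and Zhang \cite{TZ}.

\begin{proposition}\label{P:vanish}
Suppose that at each zero $b\in U$ of $\kappa$, either $\lambda_b(\phi(b))>0$, or $\lambda_b(\phi(b))=0$ and $b$ is not a local minimum of $|\phi|$. Then $\ind(U,\phi)=0$.
\end{proposition}

\begin{proof}
Fix a zero $b$, and put $\beta=\phi(b)$ and $\lambda=\lambda_b(\beta)$. Let $H$ and $H_\beta$ be the Hessians at $b$ of $\frac12|\phi|^2$ and of $\pair\phi\beta$. Then $\nabla\kappa=JH$, the operator $H_\beta$ commutes with $J$, and $H=H_\beta+(d\phi)^*d\phi\ge H_\beta$. Write $H=H_+-H_-$ for the positive and negative parts.

We first recall why $H\ge0$ implies that $b$ is a local minimum (cf.\ \cite{Kir}). Near $b$, the preimage $\Sigma$ under $\phi$ of the centralizer of $\beta$ is a symplectic submanifold, and $G\Sigma$ is a neighbourhood of $b$. On the part of $T_b\Sigma$ moved by $\beta$ we have $d\phi=0$ by equivariance, so $H_\beta=H\ge0$ there. On the fixed part $H_\beta=0$. So the Morse--Bott function $\pair\phi\beta|_\Sigma$ has a local minimum at $b$, and $|\phi|\ge|\beta|$ near $b$. The hypothesis therefore gives
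\[
\tr H_-+4\pi\lambda>0 .
\]

For a symmetric operator $F$, let $\Gamma(F)$ be the derivation of $\wedge_\bC T_bB$ induced by $\frac12(F-JFJ)$. If $F$ is the projection onto a unit vector $v$, then $\Gamma(F)=\frac12\mathsf e(v)\mathsf e(v)^*$ and $-ic(v)c(Jv)=4\Gamma(F)-1$. By linearity,
\[
-i\sum c(e_l)c(JFe_l)=4\Gamma(F)-\tr F,
\]
and $0\le\Gamma(F)\le\frac12\tr F$ when $F\ge0$. The element $\beta$ acts on $T_bB$ by $-JH_\beta$, so $\mathsf m(\beta)=-i\Gamma(H_\beta)+2\pi i\lambda$ at $b$. Now \eqref{E:Theta} gives
\begin{align*}
\Theta(b)&=4\Gamma(H)-\tr H-2\Gamma(H_\beta)+4\pi\lambda\\
&\ge2\Gamma(H)-\tr H+4\pi\lambda\ \ge\ -\tr H_++4\pi\lambda .
\end{align*}
Hence $\Theta(b)+\tr|H|>0$.

Let $R$ be $-\sign(H)J$ multiplied by a constant slightly less than $1$. At $b$ it satisfies
\[
\|R\|<1,\qquad \Theta+\tr(R\,\nabla\kappa)>0 .
\]
These conditions are open, and convex in $R$. A partition of unity gives a smooth endomorphism $R$ of $TB$, not necessarily $G$-invariant, with $\|R\|\le r<1$ and satisfying the second condition at every zero of $\kappa$. Put $w=R\kappa$. At these zeros $\dv w=\tr(R\,\nabla\kappa)$.

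On all sections, invariant or not, the Lichnerowicz formula gives $D^2\ge\nabla^*\nabla-C$, and
\[
0\le(\nabla+Tw^\flat)^*(\nabla+Tw^\flat)=\nabla^*\nabla-T\dv w+T^2|w|^2 .
\]
So on invariant sections
\[
(D+T\Phi)^2\ge T(\Theta+\dv w)+(1-r^2)T^2|\kappa|^2-C .
\]
By compactness of $\overline U$, the right side is at least $T/C$ for large $T$. By \eqref{E:IMS}, $\cD_T$ is invertible for large $T$.
\end{proof}

\subsection{The contribution of a clean zero level}

\begin{proposition}\label{P:clean}
Let $P=P_j$. On a small neighbourhood $U$ of $P$ the field $\kappa$ vanishes only on $P$, and $\ind(U,\phi)=Q(P/G)$.
\end{proposition}

\begin{proof}
We first deform to a product model. The fibrewise map $(p,y)\mapsto\exp_p(-Jy)$ identifies a small disc bundle in $\cV$ with a neighbourhood $U$ of $P$. Let $\alpha_p\colon\g\to\cV_p$ be the infinitesimal action. The moment map equation gives $\phi(p,y)=\alpha_p^*y+O(|y|^2)$. Put $\phi_1(p,y)=\alpha_p^*(\alpha_p\alpha_p^*)^{-1}y$. The Kirwan field of $(1-a)\phi+a\phi_1$ is
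\[
\big((1-a)\alpha_p\alpha_p^*+a\big)y+O(|y|^2),
\]
which is non-zero for small $y\neq0$. This proves the first claim, and lets us replace $\phi$ by $\phi_1$.

Choose a metric connection on $\cV$ such that $\nabla_{\xi_P}=\mathcal L_\xi$ at $p$ whenever $\xi\perp\ker\alpha_p$. Any metric connection can be corrected by an invariant $1$-form to achieve this. Then horizontal lifts of vectors in $\cV\subset TP$ are tangent to the orbits in $U$. The Kirwan field of $\phi_1$ at $(p,y)$ is the horizontal lift of $y$.

The connection identifies $TU$ with the pullback of $TB|_P$, the vertical vector $v$ corresponding to $-Jv$. The pulled back Hermitian structure agrees with the given one along $P$, so after shrinking $U$ we may deform to it. We also identify $L$ with the pullback of $L|_P$. Derivatives along the orbits have order zero on invariant sections. Therefore
\[
D+T\Phi=D_P+F_T+\Xi ,
\]
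where $\Xi$ is a bundle endomorphism independent of $T$, and $D_P$ is coupled to the connection on $\cV$. In an orthonormal frame $v_l$ of $\cV$, with $\mathsf e_l=\mathsf e(v_l)$,
\[
F_T=\sum_l\big(c(-Jv_l)\partial_{y_l}-iTy_lc(v_l)\big)
=-i\sum_l\big(\mathsf e_l(\partial_{y_l}+Ty_l)+\mathsf e_l^*(\partial_{y_l}-Ty_l)\big).
\]
The operator $F_T$ is odd and orthogonally invariant, so it anticommutes with $D_P$. On each vector space $\cV_p$ its square is a harmonic oscillator, with spectrum in $2T\bZ_{\ge0}$. Its kernel is spanned by the even element $e^{-T|y|^2/2}\otimes1$.

We now use a block decomposition in the manner of Bismut and Lebeau \cite{BL}. Take $\rho$ and $\chi_1$ radial, and define
\[
I\colon\cE(P)^G\to\cE(U)^G,\qquad Iu=a_T\,\chi_1e^{-T|y|^2/2}\,u\otimes1,
\]
where $a_T$ makes $I$ an isometry. The adjoint $I^*$ is a fibre integral, and both maps preserve smooth compactly supported sections. Let $\Pi=II^*$. We have
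\[
(\cD_TI-ID_P)u=\Xi Iu+a_Te^{-T|y|^2/2}c(d\chi_1)(u\otimes1).
\]
This operator is adjointable and bounded uniformly in $T\ge1$. It follows that
\[
\cD_T=ID_PI^*+\cD'+\Lambda,\qquad \cD'=(1-\Pi)\cD_T(1-\Pi),
\]
where $\Lambda$ is odd, self-adjoint and uniformly bounded. Moreover $\Lambda=\chi\Lambda\chi$ for a radial cutoff $\chi$ supported where $\rho=1$. By (F2), $\Lambda$ is relatively compact, so removing it does not change the index.

It remains to show that $\cD'$ is invertible on $\ker\Pi$. If $\Pi u=0$, then $\chi_1u$ is orthogonal to $\ker F_T$ on every fibre $\cV_p$. The eigenspaces of $F_T^2$ form vector bundles of finite rank over $P$. Expanding in them gives
\[
\sq{(D_P+F_T)\chi_1u}\ge\sq{F_T\chi_1u}\ge2T\sq{\chi_1u}.
\]
Since $\Xi$ is bounded, \eqref{E:IMS} gives $\sq{\cD_Tu}\ge(T-C)\sq u$. Since $\Lambda$ is uniformly bounded, $\sq{\cD'u}\ge(T/2-C)\sq u$. So $\cD'$ is invertible for large $T$.
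\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

We localize using $\nu\colon X\to\g$, which is smooth on all of $X$. Suppose that its Kirwan field vanishes at $x$. Then $\nu(x)\in\g_x$, and \eqref{E:kostant} gives $|\nu(x)|^2=\tau(x)\lambda_x(\nu(x))$. Since $|\nu|=1$ where $\tau=0$, we conclude that
\begin{equation}\label{E:finite}
x\in X_\fin,\qquad\lambda_x(\mu(x))=|\mu(x)|^2 .
\end{equation}
So the zeros form a compact subset of $X_\fin$. Near it we may deform $\nu=\tau\mu$ to $\mu$.

By Lemma~\ref{L:model}(b) with $\beta=\mu(x)$, all zeros in $\overline{U_j}$ lie in $X_0$. The remaining zeros therefore form a compact set. They contribute nothing, by \eqref{E:finite} and Proposition~\ref{P:vanish}. Using \eqref{E:global} and Lemma~\ref{L:product}, we obtain
\[
\pi^*Q_G(M)^G=\sum_j\ind(U_j,\mu)=\sum_j\ind(U_j\times\cO_{\sigma_j},\mu).
\]

The Kirwan field of $\mu$ is bounded away from zero on $\partial U_j$. So for small $\sigma_j$ we may deform $\mu$ linearly to $\phi=\mu-\eta$. By Proposition~\ref{P:clean}, the level $P_j$ is isolated among the zeros of the new Kirwan field, and contributes $Q(P_j/G)$.

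Let $(x,\eta)$ be any other zero, and let $\beta=\mu(x)-\eta\ne0$. By Lemma~\ref{L:rigid}, the fibre near this point is an open subset of $Y\times\cO_{\sigma_j}$, for a model $Y$ with cone $\Delta_j$. Since $\beta\in\g_x$, equation \eqref{E:kostant} and Lemma~\ref{L:model}(b) give $\lambda_x(\beta)=\pair{\mu(x)}\beta=0$. By Lemma~\ref{L:model}(c), the point is not a local minimum of $|\phi|$. So these zeros contribute nothing, by Proposition~\ref{P:vanish}.

Thus $\pi^*Q_G(M)^G=\sum_jQ(P_j/G)$. Proposition~\ref{P:VB} completes the proof. \qed

\section{$b^k$-symplectic manifolds}\label{S:bk}

\subsection{Comparison with the Spin$^c$ index}

Let $f=(f_1,\dots,f_r)\colon M\to\bR^r$ consist of $G$-invariant defining functions for a normal crossing divisor $Z$. Let $k\ge1$, and let $A$ be the $b^k$-tangent bundle. Its sections are the vector fields $v$ with $v(f_l)\in f_l^kC^\infty(M)$ for all $l$.

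Put $h(y)=y^k(1+y^2)^{-k/2}$. The vector fields $h(y_l)\partial_{y_l}$ generate an action $(u,y)\mapsto u\cdot y$ of $\bR^r$ on itself, with action groupoid $\cT$. Following Monthubert \cite{Mon}, we take $\cG$ to be the source-connected part of the pullback of $\cT$,
\[
\{(m',u,m)\in M\times\bR^r\times M:f(m')=u\cdot f(m)\}.
\]
The group $G$ acts on the first factor.

The algebroid of $\cG$ is the kernel of the surjection $TM\oplus\bR^r\to\bR^r$ with components $h(f_l)u_l-df_l(v)$, and this kernel is $A$. So $TM\oplus\bR^r\cong A\oplus\bR^r$, and $\omega$ gives $M$ a Spin$^c$ structure. Its determinant line is $\det_\bC A$, and its orientation is that of $(f_1\cdots f_r)^k\omega^{\dim M/2}$. Let $\widetilde D$ be its Dirac operator twisted by $L$. Since $G$ is connected, the determinant line, the orientation and $L$ determine the equivariant index. Hence $\ind_G(\widetilde D)$ is the quantization of \cite{BLS,LLSS,HSS}.

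The open inclusion of $\cG$ in the pullback of $\cT$, Morita equivalence and Connes' Thom isomorphism \cite{Con} give a homomorphism
\[
\deg\colon K_0(C^*(\cG))\to K_0(C^*(\cT))\cong K^r(\bR^r)\cong\bZ .
\]
An open orbit $N$ with trivial isotropy gives an ideal of compact operators. We write $[N]$ for the class of a rank one projection in it.

\begin{lemma}\label{L:deg}
For a suitable generator of $K^r(\bR^r)$, we have $\deg Q_G(M)=\ind_G(\widetilde D)$. For each component $N$ of $M\setminus Z$, $\deg[N]$ is the sign of $(f_1\cdots f_r)^k$ on $N$.
\end{lemma}

\begin{proof}
We use the method of Connes, as in \cite{CLM}. The index map $K_G(A^*)\to K_0^G(C^*(\cG))$ is induced by the adiabatic groupoid \cite{MP}. The cocycle $u$ extends to the adiabatic groupoid, by zero on $A$. The skew product of $\cG$ by $u$ is the equivalence relation whose classes are the components of the fibres of the submersion
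\[
p\colon M\times\bR^r\to\bR^r,\qquad p(m,u)=(-u)\cdot f(m).
\]
Its vertical tangent bundle is the pullback of $A$.

By naturality of the Thom isomorphism, $\deg\circ\ind$ is the composite of three maps: multiplication by the Bott class of $\bR^r$, the families index along $p$, and $K^r_G(\bR^r)\cong R(G)$. The families index is the Gysin map \cite{AS,CS}, and Gysin maps are functorial. So the composite is the pushforward to a point for the $K$-orientation given by $TM\oplus\bR^r\cong A\oplus\bR^r$. Apply this to the symbol of $D$, and to the Bott class at a point of $T^*N$, whose index is $[N]$.
\end{proof}

\begin{corollary}\label{C:nc}
For every $k$ and every prequantized Hamiltonian action, $\ind_G(\widetilde D)^G=\deg Q(M_\red)$.
\end{corollary}

In the situation of Remark~\ref{R:usual}, suppose that $G$ acts freely on $\mu^{-1}(0)$. Then $M_\red$ is a $b^k$-symplectic manifold with defining functions $f_l$. The reduced family and the groupoid of $M_\red$ induce the same family $M_\red\times\bR^r\to\bR^r$ over $\cT$. By Lemma~\ref{L:deg}, $\deg Q(M_\red)$ is then the Spin$^c$ index of $M_\red$. So Corollary~\ref{C:nc} becomes the identity proved in \cite{LLSS,HSS}.

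\subsection{Smooth hypersurfaces}

Now let $r=1$. The source fibre over a point $m$ of a component $Z_a$ of $Z$ is the symplectic manifold $Z_a\times\bR$. On the isotropy groups we have $\delta(m,u,m)=uc_a$, where $c_a\in\g$ is the (leading) \emph{modular weight} of $Z_a$.

\begin{lemma}\label{L:line}
Let $m\in Z_a$ and $c_a\ne0$. If $k$ is odd, $X_m$ is the single point at infinity in the direction $-c_a$. If $k$ is even, $X_m$ is the closure of an affine line parallel to $c_a$.
\end{lemma}

\begin{proof}
Let $\xi\perp c_a$. The function $\pair\delta\xi$ on $Z_a\times\bR$ is independent of $u$, so it has a critical point, and $\xi_A$ vanishes there. By Lemma~\ref{L:cocycle}(b), $\pair\mu\xi$ has a limit at one point of $Z_a$. By Lemma~\ref{L:cocycle}(a), it then has a limit at every point of $Z_a$.

In a collar, the derivative of $\mu$ along $h(f)\partial_f$ is smooth and equals $c_a$ on $Z_a$. So $\pair\mu{c_a}\to-\infty$ as $f\to0^+$. As $f\to0^-$ it tends to $-\infty$ for odd $k$, and to $+\infty$ for even $k$. The lemma now follows from \eqref{E:Xm}.
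\end{proof}

For even $k$, the finite part of $X$ over $Z_a$ is thus a single orbit $Z_a\times\bR$ with trivial isotropy, which is open in $X$. It is a prequantized Hamiltonian $G$-manifold with proper moment map.

\begin{corollary}\label{C:bk}
Suppose that all modular weights are non-zero, and let $N$ run over the components of $M\setminus Z$. Then
\[
\ind_G(\widetilde D)^G=
\begin{cases}
\sum_N\sign(f|_N)\,Q(N_\red),&k\text{ odd},\\[3pt]
\sum_NQ(N_\red)-\sum_aQ\big((Z_a\times\bR)_\red\big),&k\text{ even}.
\end{cases}
\]
The terms on the right are the Riemann--Roch numbers of compact symplectic quotients, shift desingularized where necessary.
\end{corollary}

\begin{proof}
By Lemma~\ref{L:line}, $X_\fin$ is a disjoint union of open orbits with trivial isotropy. Each contributes to Definition~\ref{D:Qred} the Riemann--Roch number of its quotient, times its rank one class. By Lemma~\ref{L:deg} and Corollary~\ref{C:nc}, it remains to show that $[Z_a\times\bR]=-[N]$ for even $k$, where $N$ adjoins $Z_a$ on the side $f>0$.

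In $X$, these two orbits meet along the copy of $Z_a$ at infinity in the direction $-c_a$. Near this copy, $X$ is the product of $Z_a$ with an interval. The flow on the interval has one fixed point, which is repelling on both sides. So over the open union of the three orbits, $\cH$ is Morita equivalent to the groupoid $\cT$ with $r=k=1$. There the boundary map $K_1(C^*(\bR))\to\bZ^2$ is the same Wiener--Hopf index on each half-line. Its image is generated by $(1,1)$, so the two classes add up to zero.
\end{proof}

The case $k=1$ is the theorem of \cite{BLS}, and the even case is \eqref{E:even}.

\begin{example}
Let $S^1$ rotate the unit sphere, with height function $f$. Take $k=2$ and $\mu=1/f$. The fixed point formula gives
\[
\ind_{S^1}(\widetilde D)=\frac{z}{1-z}+\frac{z^{-1}}{1-z^{-1}}=-1 ,
\]
although $\mu$ is proper and has no zeros. This is a failure of the kind found in \cite{HSS}, and it shows that the completion cannot be omitted from Theorem~\ref{T:main}. Applied to $\mu-n$, Corollary~\ref{C:bk} gives the multiplicity $1-1$ for $n\ne0$ and $0-1$ for $n=0$, as it should.
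\end{example}

\begin{remark}
Let $M$ be a connected $b$-symplectic manifold with two-sided $Z$. Local defining functions suffice to construct $\cG$. The six-term sequence for $Z\subset M$ shows that $K_0(C^*(\cG))$ is generated by the classes $[N]$. As in the last proof, each $Z_a$ imposes the relation $[N]+[N']=0$ between its two sides. So the group is $\bZ$ if $M$ is orientable, and $\bZ/2$ otherwise. In the second case there is no Spin$^c$ structure, and Theorem~\ref{T:main} is a $[Q,R]=0$ theorem modulo $2$.
\end{remark}

\appendix

\section{The $K$-theory of the completion}

We prove Proposition~\ref{P:VB} by an argument of Vietoris--Begle type. The first step makes the action on $\bar\g$ trivial.

Let $\cG$ act on $\Omega=M\times\g$, translating the second factor by $\delta$, and put $\cK=\cG\ltimes\Omega$. The vector group $\g$ acts on $C^*(\cG)$ and $C^*(\cH)$ through multiplication by $e^{i\pair\delta\xi}$, and $\pi^*$ is equivariant. The crossed products are $C^*(\cK)$ and $C^*(\cG\ltimes(X\times\g))$ \cite[Chapter~II.5]{Ren}. By Connes' Thom isomorphism \cite{Con}, it suffices to show that the map between the crossed products is an isomorphism in $K$-theory.

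The map $(m,\zeta,v)\mapsto(m,v,\zeta-v)$ identifies $X\times\g$ with a closed invariant subset $X'\subset\Omega\times\bar\g$, where $\cK$ now acts trivially on $\bar\g$. The function $\mu'(m,v)=\mu(m)-v$ on $\Omega^\circ=M^\circ\times\g$ is $\cK$-invariant, and the fibres of $X'$ are
\[
X'_y=\bigcap_{W\ni y}\overline{\conv\,\mu'(W\cap\Omega^\circ)},\qquad y\in\Omega .
\]

Next we approximate $X'$ by sets with finitely many distinct fibres. Let $W_1,W_2,\dots$ be a base of non-empty open sets for $\Omega$. Let $\Omega_l=\cK\cdot W_l$, which is open and invariant, and let $K_l=\conv\mu'(W_l\cap\Omega^\circ)\subset\g$. By invariance, $\mu'(\Omega_l\cap\Omega^\circ)\subset K_l$. Put $I_n(y)=\{l\le n:y\in\Omega_l\}$, and define $X^n\subset\Omega\times\bar\g$ by
\[
X^n_y=\overline{\textstyle\bigcap_{l\in I_n(y)}K_l}\,,
\]
the empty intersection being $\g$.

The set $X^n$ is invariant. It is closed, because $I_n(y')\supset I_n(y)$ for $y'$ near $y$. The intersection in its definition contains $\conv\mu'(W\cap\Omega^\circ)$ for the neighbourhood $W=\bigcap_{l\in I_n(y)}\Omega_l$ of $y$. Since $\Omega^\circ$ is dense, $X^n_y$ is the closure of a non-empty convex set. It therefore contracts along great circles to any of its finite points. The same inclusion shows that $X^n_y\supset X'_y$. On the other hand $X^n_y\subset\overline{K_l}$ whenever $y\in W_l$ and $l\le n$. So the $X^n$ decrease to $X'$.

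Fix $n$. The level sets $\Sigma$ of $I_n$ are finite in number, locally closed and invariant. Ordering them by decreasing cardinality of $I_n$ gives a filtration of $\Omega$ by open invariant sets. Over each $\Sigma$, the map $C^*(\cK)\to C^*(\cK\ltimes X^n)$ becomes the inclusion
\[
C^*(\cK|_\Sigma)\to C^*(\cK|_\Sigma)\otimes C(F)
\]
with $F$ compact and contractible. This is a homotopy equivalence. For full groupoid $C^*$-algebras, an open invariant set and its complement give a short exact sequence. By the five lemma, $C^*(\cK)\to C^*(\cK\ltimes X^n)$ is an isomorphism in $K$-theory.

Finally, the same exact sequences show that $C^*(\cK\ltimes X')$ is the inductive limit of the algebras $C^*(\cK\ltimes X^n)$ under restriction. Continuity of $K$-theory completes the proof. \qed

\end{document}
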